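\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\proj}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Bes}{B^1_{\infty,1}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\br}[1]{\langle #1 \rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\arccot}{arccot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Leray Projected Transport Noise Creates Singularities in the Two Dimensional Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the incompressible Euler equations on the two dimensional torus, driven by an energy conserving Stratonovich transport noise on the velocity. Without noise, or when the noise includes stretching, a bounded vorticity stays bounded for all time. We prove that every non-zero smooth transport noise destroys this property. Given $T,\varepsilon>0$ we construct a deterministic initial velocity in $\Bes \subset C^1$, a space in which the deterministic equation is globally well-posed. Its unique solution retains this regularity for a positive time. With probability at least $1-\varepsilon$, it blows up in $L^1\left([0,T];W^{1,\infty}\right)$ and its vorticity becomes unbounded. The singularity is produced by a hierarchy of shear layers which amplify one another by turning at exceptional times of the Brownian Motion.
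\end{abstract}

\tableofcontents

\section{Introduction} \label{section introduction}

The subject of this paper is the incompressible Euler equation on the two dimensional torus, with a Stratonovich transport noise acting on the velocity. Once the pressure is removed by the Leray Projector $\proj$, the equation is
\begin{equation} \label{strat}
u_t = u_0 - \int_0^t \proj\LL_{u_s}u_s\,ds - \sum_{i=1}^\infty\int_0^t \proj\LL_{\xi_i}u_s\circ dW^i_s,
\end{equation}
where $\LL_fg=(f\cdot\nabla)g$, the $(\xi_i)$ are smooth divergence-free vector fields and the $(W^i)$ are independent Brownian Motions. The setting is made precise in Subsections \ref{subs functional} and \ref{subs stochastic}. In It\^{o} form, (\ref{strat}) becomes
\begin{equation} \label{ito}
u_t = u_0 - \int_0^t \proj\LL_{u_s}u_s\,ds + \frac12\int_0^t\sum_{i=1}^\infty(\proj\LL_{\xi_i})^2u_s\,ds - \sum_{i=1}^\infty\int_0^t \proj\LL_{\xi_i}u_s\, dW^i_s.
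\end{equation}
This noise conserves the kinetic energy pathwise. It arises from Newton's law along random particle paths \cite{MR} and from stochastic model reduction \cite{DP}. Much of the interest in transport noise comes from its ability to improve a fluid equation: it can prevent blow-up of the three dimensional Navier-Stokes equations with high probability, acting on the vorticity \cite{FL} or on the velocity \cite{Agresti}, and a rough version restores uniqueness for the two dimensional Euler equations with unbounded vorticity \cite{CM}.\\

Goodair \cite{Goodair} closed the Sobolev estimates for the projected noise in (\ref{ito}). He obtained local strong solutions, which persist until $\int\norm{u_s}_{W^{1,\infty}}ds$ diverges; see also \cite{KTW} for pseudo-differential noise. In two dimensions one would hope that this never happens. The deterministic equation is globally well-posed for bounded vorticity \cite{Yudovich}, and in the critical Besov spaces of Lipschitz velocities up to the endpoint $\Bes$ \cite{Vishik, HK}. With the transport-stretching noise of Holm \cite{Holm} the vorticity is again transported, and solutions are global \cite{BFM, LC}. For (\ref{strat}), however,
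\begin{equation} \label{vorticity}
\curl\left(\proj\LL_{\xi_i}u\right) = \LL_{\xi_i}\curl u + \partial_1\xi_i\cdot\nabla u^2-\partial_2\xi_i\cdot\nabla u^1,
\end{equation}
and the last two terms form a singular integral of the vorticity. In deterministic problems such terms are known to cause norm inflation of the vorticity in $L^\infty$ \cite{EM, ES}. That effect comes from the unboundedness of singular integrals on $L^\infty$, and it is absent at the regularity $\Bes$. To the best of our knowledge, it has not been decided whether the two dimensional global theory survives the noise in (\ref{strat}).\\

We show that it does not, for \textit{any} non-zero smooth noise, however weak. Theorem \ref{main theorem} gives a deterministic $u_0\in\Bes$ whose solution is unique and stays in $\Bes$ for a positive time. With probability as close to one as we like, the solution then satisfies the blow-up criterion of \cite{Goodair} and develops unbounded vorticity. The same $u_0$ gives a global $C^1$ solution without noise, and a global solution with bounded vorticity under transport-stretching noise with the same $(\xi_i)$. The singularity is therefore caused by the noise, and the stretching term cannot be dropped from the results of \cite{BFM}.

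Our initial condition is large, and it has critical regularity. We do not decide whether a smooth or $C^{1,\gamma}$ initial condition can blow up. We do show that the vorticity of smooth solutions admits no bound in terms of $\norm{u_0}_{\Bes}$, which excludes the usual proof of global regularity for them.\\

The mechanism is as follows. A short plane wave, with wave vector $k$ and vorticity amplitude $a$, is a shear flow. The Euler dynamics conserve $a$, whereas the noise conserves the velocity amplitude $a/|k|$. With $\hat k=k/|k|$, this gives
$$d\log|a|=-\sum_{i=1}^\infty \hat k\cdot(\nabla\xi_i)\hat k\circ dW^i.$$
For a wave fixed in advance this is harmless. Suppose instead that $\hat k$ swings away from a resting direction $m$ times, each for a duration $1/S$, and always when the Brownian increment has a favourable sign. Then $\log|a|$ gains about $mS^{-1/2}$, which can be huge although the time $m/S$ is tiny. We produce such swings with one shear of strength $S$ followed by $m\approx S^{3/5}$ waves, each much shorter than the last. The amplified wave supplies the shear for the next step, where $S$ is replaced by $S^{200}$.

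The favourable moments depend on the future of the noise, so a deterministic initial condition cannot be tuned to them. At each scale, our initial condition therefore contains waves of every direction and every admissible amplitude in every small cell. The correct sequence of waves is then found near some particle, depending on the realisation.\\

Several ingredients have precedents. Short wave asymptotics for the Euler equations are due to Friedlander and Vishik \cite{FV} and Lifschitz and Hameiri \cite{LH}, and waves riding on waves appear in \cite{FH}. Building a singularity from infinitely many layers, each amplified by the coarser ones, is an idea of C\'{o}rdoba and Mart\'{i}nez-Zoroa \cite{CMZ}, see also \cite{CMZZ}. It underlies the recent three dimensional constructions \cite{OpenAI, Zheng, ABC}, and as in \cite{OpenAI} we pass through a sequence of exact smooth solutions. Those works rely on vortex stretching, which is unavailable here. Our amplification uses instead the unbounded variation of the noise, at times akin to the fast times of Orey and Taylor \cite{OT}. The paper is arranged as follows.
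\begin{itemize}
\item The rest of Section \ref{section introduction} fixes the framework, describes in Subsection \ref{subs jets} how a short wave acts along a particle path, and states the main results in Subsection \ref{subs main}.
\item Section \ref{section amplification} proves that finitely many waves can amplify a further one. This is a pathwise statement about ordinary differential equations.
\item Section \ref{section blowup} realises these waves in solutions of (\ref{ito}) and constructs the singular solution.
\item Appendix \ref{appendix} states the results which we take from the literature.
\end{itemize}

\subsection{Functional Analytic Preliminaries} \label{subs functional}

Let $\T=(\R/2\pi\mathbb{Z})^2$. We write $L^2_\sigma$ for the divergence-free, zero-average fields in $L^2(\T;\R^2)$, and $\proj$ for the orthogonal projection onto $L^2_\sigma$. For vectors we set $v^\perp=(-v^2,v^1)$, $\hat v=v/|v|$, $v\otimes w=vw^T$ and $e_\theta=(\cos\theta,\sin\theta)$. The gradient of a field is $(\nabla f)_{lj}=\partial_jf^l$, so that $\LL_vf=(\nabla f)v$, and $\nabla^\perp=(-\partial_2,\partial_1)$. For matrices, $|M|$ is the operator norm, $M:M'=\operatorname{tr}(M^TM')$ and $\curl M=M_{21}-M_{12}$. If $\det F=1$ then
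\begin{equation} \label{sl2}
|F^{-T}|=|F|\geq1,\qquad (F^{-T}v)^\perp=Fv^\perp,\qquad (Fv)^\perp\cdot Fw=v^\perp\cdot w.
\end{equation}
We abbreviate $\br{s}=1+|s|$.

With $(\Delta_q)$ the Littlewood-Paley blocks \cite{BCD}, the space $\Bes$ has norm $\sum_{q\geq-1}2^q\norm{\Delta_qf}_{L^\infty}$ and embeds into $C^1$. Bernstein's inequalities bound $\norm{\Delta_qf}_{L^\infty}$ by a constant times each of $\norm{f}_{L^\infty}$, $2^{-2q}\norm{f}_{W^{2,\infty}}$, $2^{q/2}\norm{f}_{L^4}$ and $2^{-5q}\norm{f}_{W^{6,2}}$. Summing over $q$ gives
\begin{gather}
\norm{f}_{\Bes}\leq C\norm{f}_{L^\infty}^{1/2}\norm{f}_{W^{2,\infty}}^{1/2}, \label{interp one}\\
\norm{f}_{\Bes}\leq C\norm{f}_{L^4}^{8/11}\norm{f}_{W^{6,2}}^{3/11},\qquad \norm{f}_{L^\infty}\leq C\norm{f}_{L^4}^{10/11}\norm{f}_{W^{6,2}}^{1/11}. \label{interp two}
\end{gather}

\subsection{Stochastic Preliminaries} \label{subs stochastic}

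The $(W^i)$ are independent standard Brownian Motions on a filtered probability space with the usual conditions. We assume throughout that
\begin{equation} \label{noise assumption}
\xi_i\in L^2_\sigma,\qquad \sum_{i=1}^\infty\norm{\xi_i}_{W^{n,\infty}}^2<\infty\quad\text{for every }n\in\mathbb{N}.
\end{equation}
Finitely many modes, or a single one, are allowed. Set $A_t(x)=\sum_i\nabla\xi_i(x)W^i_t$, and let $\varphi$ be the stochastic flow of $d\varphi=\sum_i\xi_i(\varphi)\circ dW^i$.

\begin{definition} \label{def solution}
A local solution of (\ref{ito}) is a pair $(u,\tau)$ of an adapted process and a bounded, $\Prob-a.s.$ positive stopping time, such that $u\in C([0,\tau];L^2_\sigma)\cap L^2([0,\tau];W^{1,2})$ $\Prob-a.s.$ and (\ref{ito}) holds on $[0,\tau]$ against smooth test functions in $L^2_\sigma$. It is called smooth if $u\in C([0,\tau];W^{n,2})$ for every $n$.
\end{definition}

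\subsection{Jets and Layers} \label{subs jets}

Fix $T\in(0,1]$. For a divergence-free $u\in C([0,T];C^2)$, let $y$ be the flow of the random ordinary differential equation
\begin{equation} \label{random ode}
\dot y=\nabla\varphi_t(y)^{-1}u_t(\varphi_t(y)),
\end{equation}
and put $X_t=\varphi_t\circ y_t$. When $u$ is adapted, $X$ is the particle flow $dX=u(X)dt+\sum_i\xi_i(X)\circ dW^i$.

A \textit{jet} is a triple $J=(X,F,M)$ of continuous paths on $[0,T]$, with values in $\T$, the matrices of determinant one and the trace-free matrices respectively. Jets carry the uniform distance. The jet of $u$ at $x$ is
$$J^u(x)=\big(X_\cdot(x),\ \nabla X_\cdot(x),\ \nabla u_\cdot(X_\cdot(x))\big).$$
Given a jet, $\kappa\in\R^2\setminus\{0\}$ and $a\in\R$, the \textit{wave} $(\kappa,a)$ has wave vector $k$, gain $g$ and amplitude $a_t$ defined by
\begin{equation} \label{wave}
k_t=F_t^{-T}\kappa,\qquad g_t=\frac{|k_t|}{|\kappa|}\exp\left(\int_0^t\hat k_r\cdot M_r\hat k_r\,dr\right),\qquad a_t=ag_t.
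\end{equation}
Adding this wave as a \textit{layer of size} $|a|$ produces the jet
\begin{equation} \label{layer}
J\oplus(\kappa,a)=\left(X,\ F\big(I+\gamma\,\kappa^\perp\otimes\kappa\big),\ M+a_t\,\hat k^\perp\otimes\hat k\right),\qquad \gamma_t=\int_0^t\frac{a_r}{|k_r|^2}\,dr.
\end{equation}
This operation is continuous in $(J,\kappa,a)$, does not depend on $|\kappa|$, and increases $\curl M_t$ by $a_t$. Lemma \ref{wkb lemma} will show that it is exactly the effect of a very short wave on a solution of (\ref{ito}).

If the noise is not zero we may assume that $\xi_1\neq0$. As $\norm{\nabla\xi_1+\nabla\xi_1^T}_{L^2}^2=2\norm{\nabla\xi_1}_{L^2}^2$ in the Frobenius norm, we can fix an open ball $\mathcal{O}\subset\T$ on whose closure $\nabla\xi_1+\nabla\xi_1^T$ does not vanish.

\begin{definition} \label{def ready}
Let $K=S^{1/100}$ and $h=S^{-1/20}$. A jet is $S$-ready with gain $G$ if $X_t\in\mathcal{O}$ for all $t\in[0,T]$, and there exist $t_0\in[0,T/2-h)$ and $\kappa\neq0$ such that, with $k$ and $g$ as in (\ref{wave}):
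\begin{enumerate}
\item[(R1)] $|M_t|<K$ for $t\leq t_0+h$;
\item[(R2)] $|F_t^{-T}F_{t_0}^T|<K|k_t|/|k_{t_0}|$ for $t\leq t_0$;
\item[(R3)] $g_t<Kg_{t_0}$ for $t\leq t_0$, and $g_{t_0}>G$.
\end{enumerate}
\end{definition}

The set of such jets is open, and it does not depend on the realisation of the noise.

\subsection{Main Results} \label{subs main}

There are two main results. The first is the step by which the noise passes from one strength of shear to the next.

\begin{proposition} \label{main prop}
Suppose that $\xi_1\neq0$, and let $T\in(0,1]$ and $\varepsilon>0$. There exist $S_1\in\mathbb{N}$ and an event of probability at least $1-\varepsilon$ on which the following holds for all integers $S\geq S_1$ and all $G\geq1/2$.

Let $u\in C([0,T];C^2)$ be divergence-free with $|u|\leq1$, and let $J$ be a jet of $u$ which is $S$-ready with gain $G$. Then one can add $\lfloor S^{3/5}\rfloor+1$ layers to $J$, each of size at most $S^2/G$, so that the resulting jet $(X,F',M')$ is $S^{200}$-ready with gain $S^{800}$ and satisfies $\sup_{t\leq T/2}|\curl M'_t|>S/2$.
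\end{proposition}

Proposition \ref{main prop} is the content of Section \ref{section amplification}. Its iteration leads to the singularity.

\begin{theorem} \label{main theorem}
Let $(\xi_i)$ satisfy (\ref{noise assumption}) and not all be zero, and let $T,\varepsilon>0$. There exist a deterministic $u_0\in\Bes\cap L^2_\sigma$, a local solution $(u,\tau)$ of (\ref{ito}) with initial condition $u_0$, and a stopping time $\Theta$ with $0<\Theta\leq\tau\leq T$ $\Prob-a.s.$, such that:
\begin{enumerate}
\item \label{item unique} Every local solution $(w,\sigma)$ with initial condition $u_0$ agrees with $u$ on $[0,\tau\wedge\sigma]$, $\Prob-a.s.$.
\item \label{item regular} $u\in C\left([0,\Theta);\Bes\right)$ $\Prob-a.s.$.
\item \label{item blowup} With probability at least $1-\varepsilon$,
$$\Theta<\tau,\qquad \int_0^\Theta\norm{u_t}_{W^{1,\infty}}dt=\infty,\qquad \sup_{t\leq\tau}\norm{\curl u_t}_{L^\infty}=\infty.$$
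\item \label{item smooth} There are smooth local solutions $(u^l,\tau_l)$ with $\tau_l\leq T$, whose deterministic initial conditions converge to $u_0$ in $\Bes$, such that $\sup_{t\leq\tau_l}\norm{\curl u^l_t}_{L^\infty}\rightarrow\infty$ with probability at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{main theorem} in Section \ref{section blowup}. Regarding all fields as independent of $x_3$, it also gives singular solutions of the three dimensional equation of \cite{Goodair} for every non-zero planar noise.

\section{Amplification by the Noise} \label{section amplification}

In this section we prove Proposition \ref{main prop}. Subsection \ref{subs increments} contains everything that we need from probability. The waves are defined in Subsection \ref{subs triangular} and followed in time in Subsections \ref{subs after} and \ref{subs before}. They are synchronised with the noise in Subsection \ref{subs times}. Throughout,
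$$K=S^{1/100},\quad h=S^{-1/20},\quad L=Sh,\quad D=S^{1/4},\quad m=\lfloor S^{3/5}\rfloor,\quad \mu=\left(\frac{\log S}{S}\right)^{1/2},\quad \delta=\mu L^{1/2}.$$
Note that $\delta\rightarrow0$ as $S\rightarrow\infty$, and that $m\mu\geq S^{1/10}$ for large $S$.

\subsection{Increments of the Noise} \label{subs increments}

\begin{lemma} \label{increments lemma}
There is a $\Prob-a.s.$ finite random variable $C_W$ such that, for $0\leq t'<t\leq1$,
\begin{equation} \label{levy}
\norm{A_t-A_{t'}}_{W^{1,\infty}}\leq C_W\left((t-t')\log\frac{2}{t-t'}\right)^{1/2},
\end{equation}
and such that every jet $(X,F,M)$ of a divergence-free $u\in C([0,T];C^2)$ with $|u|\leq1$ satisfies, for $0\leq t'<t\leq T$,
\begin{equation} \label{flow bound}
|X_t-X_{t'}|\leq C_W(t-t')^{1/3},\qquad |F_t|\leq C_W\exp\left(C_W\int_0^t|M_r|dr\right).
\end{equation}
If moreover $|M|\leq K$ on $[t',t]$ and $1\leq K\leq(t-t')^{-1}$, then
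\begin{equation} \label{expansion}
\left|F_tF_{t'}^{-1}-I-(A_t-A_{t'})(X_{t'})\right|\leq C_W\left((t-t')^{3/4}+K(t-t')\right).
\end{equation}
\end{lemma}

\begin{proof}
The bound (\ref{levy}) is part of Proposition \ref{flow prop}. Let $\varphi_{t',t}=\varphi_t\circ\varphi_{t'}^{-1}$ and $\mathcal{R}_{t',t}=\nabla\varphi_{t',t}-I-(A_t-A_{t'})$. The equations for $\nabla\varphi_{t',t}$ and $\nabla^2\varphi_{t',t}$, together with (\ref{flow moments}) and the Burkholder-Davis-Gundy Inequality, give $\E\norm{\mathcal{R}_{t',t}}_{W^{1,p}}^p\leq C_p(t-t')^p$. Take $p$ large. By Sobolev embedding and the Borel-Cantelli Lemma, for all large $n$ we have $\norm{\mathcal{R}_{t',t}}_{L^\infty}\leq2^{-3n/4}$ whenever $t',t\in2^{-3n}\mathbb{Z}\cap[0,1]$ and $0\leq t-t'\leq2^{2-n}$. The function $\mathcal{R}_{t',t}\circ\varphi_{t'}$ is $\frac13$-H\"{o}lder in $(t',t)$, so moving to this grid costs only $C2^{-n}$. Hence $\norm{\mathcal{R}_{t',t}}_{L^\infty}\leq C(t-t')^{3/4}$ for a finite random $C$.

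Now $F_t=\nabla\varphi_t(y_t)H_t$ with $H=\nabla y$, and (\ref{random ode}) gives $|\dot y|\leq C$ and $|\dot HH^{-1}|\leq C(1+|M|)$. This yields (\ref{flow bound}). It also shows that $F_tF_{t'}^{-1}$ differs from $\nabla\varphi_t(y_{t'})\nabla\varphi_{t'}(y_{t'})^{-1}=\nabla\varphi_{t',t}(X_{t'})$ by at most $CK(t-t')$, which proves (\ref{expansion}).
\end{proof}

For $R\geq1$, $x\in\T$ and $P\in C^1([-R,R];\R^{2\times2})$, define
$$\mathcal{I}_S(t;x,P)=\int_{-R}^R\dot P(r):\left(A_{t+r/S}-A_t\right)(x)\,dr,\qquad v(x,P)=\min_{c\in\R}\int_0^1\left(P(r):\nabla\xi_1(x)-c\right)^2dr.$$

\begin{lemma} \label{fast times}
Fix $R,x,P$ with $v=v(x,P)>0$. Then $\Prob-a.s.$, for all large integers $S$, every subinterval of $[S^{-1/2},1/2]$ of length $D/S$ contains a $t$ with $\mathcal{I}_S(t;x,P)\geq\frac12\sqrt v\,\mu$.
\end{lemma}

\begin{proof}
The variable $\mathcal{I}_S(t)$ is a centred Gaussian which depends only on increments in $[t-R/S,t+R/S]$. After an integration by parts, the increments of $W^1$ on $[t,t+1/S]$ are integrated against $(P(R)-P(r)):\nabla\xi_1(x)$. The variance is therefore at least $v/S$. So the inequality holds with probability at least that of a standard Gaussian exceeding $\frac12\sqrt{\log S}$, which is at least $S^{-1/6}$ for large $S$.

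An interval of length $D/(2S)$ contains $D/(8R)$ independent trials, and they all fail with probability at most $\exp(-S^{1/12}/(8R))$. We sum this over a partition into at most $S$ such intervals, then over $S$, and apply the Borel-Cantelli Lemma.
\end{proof}

\subsection{Reduction to a Triangular System} \label{subs triangular}

Fix a constant $C_0$ with $\Prob(C_W>C_0)\leq\varepsilon/2$, and work on the event $C_W\leq C_0$. For the rest of the section, $c$ and $C$ denote positive constants depending only on $C_0$ and $(\xi_i)$, and $S$ is large. The symbol $o(1)$ refers to $S\rightarrow\infty$ with any radius $R$ held fixed. It is uniform in the jet, the indices and the times $s_j$ introduced below.

Let $J=(X,F,M)$ be as in Proposition \ref{main prop}, with $t_0,\kappa,k,g$ from Definition \ref{def ready}. Let $O$ be the rotation taking $e_0$ to $\hat k_{t_0}$, and set
$$\Phi_t=F_t^{-T}F_{t_0}^TO,\qquad \ell_t(\theta)=\log|\Phi_te_\theta|,\qquad Z_t(\theta)=\ell_t(\theta)+\int_{t_0}^t\widehat{\Phi_re_\theta}\cdot M_r\widehat{\Phi_re_\theta}\,dr.$$
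The functions $\ell$ and $Z$ are $\pi$-periodic in $\theta$ and vanish at $t_0$.

We shall add waves $j=0,\dots,m$ as layers, in this order, and consider one more wave $j=m+1$ which is not added. Write $(X,F^j,M^j)$ for the jet after layer $j$, with $j=-1$ standing for $J$. Let $k_j$ and $a_j$ be the wave vector and amplitude of wave $j$, computed from jet $j-1$. Define $\kappa_j$ and $\theta_j$ by $k_j=\Phi\kappa_j$ and $\kappa_j=|\kappa_j|e_{\theta_j}$.

From (\ref{layer}) and (\ref{sl2}), induction shows that $F^{-1}F^j$ is $C^1$ in time with derivative $F^{-1}(M^j-M)F^j$. Consequently
\begin{equation} \label{kappa eulerian}
\Phi\frac{d\kappa_j}{dt}=-(M^{j-1}-M)^Tk_j.
\end{equation}
From now on we use the time variable $s=S(t-t_0)$, and a dot denotes $d/ds$. The initial time is $s_-=-St_0\geq-S$. We call $[s_-,0]$ the \textit{history} and $[0,L]$ the \textit{window}. By (\ref{sl2}), equation (\ref{kappa eulerian}) reads
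\begin{equation} \label{system}
\dot\kappa_j=-Q_{j-1}\kappa_j,\qquad Q_j=\sum_{i=0}^jb_i\,e_{\theta_i}\otimes e_{\theta_i}^\perp,\qquad b_i=\frac{a_i}{S|\Phi e_{\theta_i}|^2},
\end{equation}
or in polar coordinates
\begin{equation} \label{polar}
\dot\theta_j=\sum_{i<j}b_i\sin^2(\theta_i-\theta_j),\qquad \frac{d}{ds}\log|\kappa_j|=\frac12\sum_{i<j}b_i\sin2(\theta_i-\theta_j).
\end{equation}
Equation (\ref{kappa eulerian}) also gives $\hat k_j\cdot(M^{j-1}-M)\hat k_j=-\frac{d}{dt}\log|\kappa_j|-\partial_\theta\ell(\theta_j)\frac{d\theta_j}{dt}$. We insert this in (\ref{wave}) and use $\log|k_j|=\log|\kappa_j|+\ell(\theta_j)$ to obtain
\begin{equation} \label{amplitude}
\log\frac{a_j(s)}{a_j(s')}=Z_s(\theta_j(s))-Z_{s'}(\theta_j(s'))-\int_{s'}^s\partial_\theta Z_r(\theta_j)\,\dot\theta_j\,dr.
\end{equation}
The right hand side is unchanged if a smooth function of $\theta$ alone is subtracted from $Z$.

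We now define the waves. Let $s_0=0$, and let $s_1,\dots,s_{m+1}$ be any times with
\begin{equation} \label{spacing}
s_1\in[L/4,L/4+D],\qquad s_{j+1}-s_j\in[D,2D].
\end{equation}
Then $s_{m+1}\leq L/2$. Wave $0$ is given by $\kappa_0\equiv e_0$, $\theta_0\equiv0$ and $a_0(0)=S$, so that $a_0=Sg/g_{t_0}>0$. For $j\geq1$ we prescribe
\begin{equation} \label{prescription}
\kappa_j(s_j)=(0,-1),\qquad \theta_j(s_j)=-\frac\pi2,\qquad b_j(L)=\beta_jb_0(L),\qquad \beta_j=\frac{(-1)^{j+1}}{10}.
\end{equation}
These conditions determine wave $j$ from the earlier layers. We say that it \textit{turns} at $s_j$. Put $B_j=1+\beta_1+\dots+\beta_j\in\{1,11/10\}$ and $Q_*=e_0\otimes e_0^\perp$, and let $d(s)$ be the distance from $s$ to $\{s_1,\dots,s_{m+1}\}$.

\begin{lemma} \label{Z lemma}
On the window, $|\Phi-O|\leq C\delta$, $|b_0-1|\leq C\delta$ and
\begin{equation} \label{Z modulus}
\norm{Z_s-Z_{s'}}_{C^2}+\norm{\ell_s-\ell_{s'}}_{C^2}\leq C\mu\br{s-s'}^{1/2}.
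\end{equation}
If moreover $|s-s'|\leq R$ and $t,t'$ are the corresponding original times, then in $C^1$ with respect to $\theta$,
\begin{equation} \label{Z expansion}
Z_s(\theta)-Z_{s'}(\theta)=-(Oe_\theta\otimes Oe_\theta):(A_t-A_{t'})(X_{t_0})+o(\mu).
\end{equation}
On any subinterval $I$ of the window, the oscillations of $\log|a_j/a_0|$ and $\log|b_j/b_0|$ are at most
\begin{equation} \label{crude}
C\delta\left(\sup_I|\sin\theta_j|+\int_I|\dot\theta_j|\right).
\end{equation}
In the history, if $|\sin\theta|\leq1/(2K)$ then
\begin{equation} \label{history bounds}
|\Phi e_\theta|\geq\frac{|\Phi|}{3K}\geq\frac1{3K},\qquad |\partial_\theta Z(\theta)|\leq CK^3.
\end{equation}
\end{lemma}

\begin{proof}
In the window, (R1) and (\ref{expansion}) give, for $t'<t$,
$$\Phi_t\Phi_{t'}^{-1}=I-(A_t-A_{t'})(X_{t'})^T+O\left((t-t')^{3/4}+K(t-t')\right).$$
Since $t-t'\leq h$ and $Kh^{1/2}=o(1)$, the error is $o(\mu)\br{s-s'}^{1/2}$. By (\ref{levy}) the middle term is $O(\mu\br{s-s'}^{1/2})$. Thus $|\Phi-O|\leq C\delta$. The integral in the definition of $Z$ contributes only $O(K(t-t'))$ to its increments, so (\ref{Z modulus}) follows. As $X_{t'}=X_{t_0}+o(1)$, so does (\ref{Z expansion}).

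In particular $Z$ and $\ell$ are $O(\delta)$ in $C^2$, and $b_0=e^{Z(0)-2\ell(0)}=1+O(\delta)$. By periodicity $|Z(\theta)-Z(0)|\leq C\delta|\sin\theta|$, and likewise for $\ell$. Subtracting (\ref{amplitude}) for wave $0$ from (\ref{amplitude}) for wave $j$ then gives (\ref{crude}).

In the history, (R2) says that $|\Phi|<K|\Phi e_0|$. Hence $|\Phi e_\theta|\geq|\cos\theta||\Phi e_0|-|\sin\theta||\Phi|\geq|\Phi|/(3K)$, and so $|\partial_\theta\ell|\leq3K$. The direction of $\Phi e_\theta$ varies with $\theta$ at speed $|\Phi e_\theta|^{-2}\leq9K^2$. Together with (R1) this completes (\ref{history bounds}).
\end{proof}

\subsection{Waves After They Turn} \label{subs after}

Once a wave has turned, it aligns with wave $0$. The alternating signs $\beta_j$ keep the total shear bounded.

\begin{lemma} \label{after lemma}
For $1\leq j\leq m+1$ and $s_j\leq s\leq s'\leq L$, we have $-\pi/2\leq\theta_j(s)<\dots<\theta_1(s)<0$ and $\dot\theta_j(s)>0$. Moreover, at time $s$,
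\begin{gather}
c\br{s-s_j}^{-1}\leq|\theta_j|\leq C\br{s-s_j}^{-1},\qquad |b_j/b_0-\beta_j|\leq C\delta\br{s-s_j}^{-1}, \label{after one}\\
\Sigma_j:=\sum_{i=1}^j|\theta_i|\leq\frac{C}{\br{s-s_j}}+\frac{C\log S}{D},\qquad |Q_j-B_jQ_*|\leq C(\delta+\Sigma_j), \label{after two}
\end{gather}
and
\begin{equation} \label{after three}
c\left(\frac{\br{s'-s_j}}{\br{s-s_j}}\right)^{9/10}\leq\frac{|\kappa_j(s')|}{|\kappa_j(s)|}\leq C\left(\frac{\br{s'-s_j}}{\br{s-s_j}}\right)^{6/5}.
\end{equation}
\end{lemma}

\begin{proof}
Assume the claims for all indices below $j$, and let $s\geq s_j$. Since $\sum_{1\leq i<j}\br{s-s_i}^{-1}\leq C\log S/D$, the partial sums $\tilde B_i=b_0+\dots+b_i$ with $i<j$ equal $B_i+O(\delta)$. They therefore lie in $\mathcal{B}=[0.999,1.101]$.

The angles $\theta_j$ and $\theta_{j-1}$ solve the same scalar equation $\dot\theta=\sum_{i<j}b_i\sin^2(\theta_i-\theta)$, so they remain ordered. If $f(0)=0$ and $f$ is increasing on $[0,|\theta_j|]$, then summation by parts gives
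\begin{equation} \label{abel}
\sum_{i<j}b_if(\theta_i-\theta_j)=\sum_{i<j}\tilde B_i\big(f(\theta_i-\theta_j)-f(\theta_{i+1}-\theta_j)\big)\in f(|\theta_j|)\,\mathcal{B}.
\end{equation}
With $f=\sin^2$ this shows that $\theta_j$ increases from $-\pi/2$ and that $\frac{d}{ds}\cot|\theta_j|\in\mathcal{B}$. This is the first part of (\ref{after one}), with constants independent of the induction. The second part follows from (\ref{prescription}) and from (\ref{crude}) on $[s,L]$. Summing over the indices gives (\ref{after two}).

For $s\geq s_j+2$ we have $|\theta_j|\leq\pi/4$, so (\ref{abel}) also applies to $f=\sin\cos$. Both $\frac{d}{ds}\log|\kappa_j|$ and $-\frac{d}{ds}\log\sin|\theta_j|$ then lie in $\sin|\theta_j|\cos\theta_j\,\mathcal{B}$, so their ratio is between $9/10$ and $6/5$. On $[s_j,s_j+2]$ we simply use $|Q_{j-1}|\leq C$. This proves (\ref{after three}).
\end{proof}

\subsection{Waves Before They Turn} \label{subs before}

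We follow each wave backwards in time by comparing it with its predecessor. For $1\leq j\leq m$ put $\zeta_j=\theta_{j+1}-\theta_j$. Both $\kappa_j$ and $\kappa_{j+1}$ solve $\dot\kappa=-Q_j\kappa$, and $Q_j$ is trace-free. Hence
\begin{equation} \label{wronskian}
w_j:=\kappa_j^\perp\cdot\kappa_{j+1}=|\kappa_j||\kappa_{j+1}|\sin\zeta_j
\end{equation}
is constant. Evaluating at $s_{j+1}$ and using Lemma \ref{after lemma}, we find $|w_j|\geq\frac12|\kappa_j(s_{j+1})|\geq cD^{9/10}$. Write
$$\kappa_{j+1}=w_j\left(\rho_j\kappa_j+\frac{\kappa_j^\perp}{|\kappa_j|^2}\right),\qquad \rho_j=\frac{\cot\zeta_j}{|\kappa_j|^2}.$$
By (\ref{polar}), $\dot\zeta_j=\sin\zeta_j\sum_{i\leq j}b_i\sin(\zeta_j+2(\theta_j-\theta_i))$. It follows that $|\dot\zeta_j|\leq C|Q_j||\sin\zeta_j|$, and that $\dot\rho_j=-\chi_j/|\kappa_j|^2$ where
$$\chi_j=\sum_{i\leq j}b_i\cos2(\theta_j-\theta_i)=e_{\theta_j}\cdot Q_je_{\theta_j}^\perp+e_{\theta_j}^\perp\cdot Q_je_{\theta_j}.$$
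As $\cot\zeta_j=\tan\theta_j=O(1/D)$ at $s_{j+1}$, we obtain
\begin{equation} \label{rho}
\rho_j(s)=\frac{O(1/D)}{|\kappa_j(s_{j+1})|^2}+\int_s^{s_{j+1}}\frac{\chi_j}{|\kappa_j|^2}\,dr.
\end{equation}

\begin{lemma} \label{gap lemma}
For $0\leq j\leq m$ and $s\in[s_j,s_{j+1}]$,
$$|\sin\theta_{j+1}|\leq C\br{d(s)}^{-1},\qquad |\dot\theta_{j+1}|\leq C\br{d(s)}^{-9/5},\qquad |\kappa_{j+1}|\geq c\br{s_{j+1}-s}^{9/10}.$$
In the history, $\theta_1$ is monotone, $|\kappa_1|\geq cL$ and $|\sin\theta_1|\leq C/L$.
\end{lemma}

\begin{proof}
The statements on wave $1$ follow from the formula $\kappa_1(s)=(\int_{s_1}^sb_0\,dr,-1)$, since $b_0>0$ always and $b_0=1+O(\delta)$ in the window.

Let $j\geq1$. By Lemma \ref{after lemma} there is a constant $R_0$ such that $\chi_j\geq1/2$ on $[s_j+R_0,s_{j+1}]$. For $s$ in this interval, we keep only the part of the integral in (\ref{rho}) over $[s,s+d(s)]$. By (\ref{after three}) this gives $\cot\zeta_j\geq c\,d(s)-C/D$. Hence $|\sin\zeta_j|\leq C\br{d}^{-1}$ on all of $[s_j,s_{j+1}]$, and the first bound follows from (\ref{after one}).

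Next, $|\sin^2(\theta_i-\theta)-\sin^2\theta|\leq|\theta_i|(2|\sin\theta|+|\theta_i|)$. Therefore $|\dot\theta_{j+1}|\leq C(\sin^2\theta_{j+1}+\Sigma_j^2)$, and the second bound follows from (\ref{after two}) as $d\leq D$.

Finally, (\ref{wronskian}) and (\ref{after three}) give $|\kappa_{j+1}|\geq c\br{d}(D/\br{s-s_j})^{9/10}$. This is at least $cD^{9/10}$ in the first half of the interval, and at least $c\br{s_{j+1}-s}$ in the second.
\end{proof}

Near $s_j$ the motion is explicit. For $(B,\beta)=(B_{j-1},\beta_j)$, and with $\arccot$ taking values in $(0,\pi)$, define
$$\rho_j^*(r)=\frac{Br}{1+B^2r^2}+\frac\beta B\arccot(Br),\qquad \kappa_j^*(r)=(1,0)+\frac\beta B\arccot(Br)\,(Br,-1).$$
Let $\vartheta_j(r)$ be a continuous choice of the angle of $\kappa_j^*(r)$. There are only two such profiles, according to the parity of $j$. Each $\vartheta_j$ is real analytic, and $\sin\vartheta_j$ never vanishes but tends to zero as $r\rightarrow\infty$. So $\vartheta_j$ is not constant on any interval.

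\begin{lemma} \label{profile lemma}
For $1\leq j\leq m$ and $|r|\leq R$,
$$\kappa_j(s_j+r)=(B_{j-1}r,-1)+o(1),\qquad \rho_j(s_j+r)=\rho_j^*(r)+o(1).$$
Moreover $\theta_{j+1}(s_j+\cdot)=\vartheta_j+o(1)$ in $C^1([-R,R])$, modulo $\pi$.
\end{lemma}

\begin{proof}
On this interval $Q_{j-1}=BQ_*+o(1)$, by (\ref{after two}) for the index $j-1$. This gives the claim for $\kappa_j$. Then (\ref{crude}) and (\ref{after one}) give $b_j=\beta+o(1)$. Hence $Q_j$ converges as well, and
$$\frac{\chi_j}{|\kappa_j|^2}=\frac{B(B^2r^2-1)}{(1+B^2r^2)^2}+\frac{\beta}{1+B^2r^2}+o(1)=-\dot\rho_j^*(r)+o(1).$$
For $r\geq0$ the left hand side is bounded by $C\br{r}^{-9/5}$, by (\ref{after two}) and (\ref{after three}). As $\rho_j^*(+\infty)=0$, the claim for $\rho_j$ follows from (\ref{rho}). Thus $\kappa_{j+1}/w_j=\kappa_j^*+o(1)$, and the equation $\dot\kappa=-Q_j\kappa$ upgrades this convergence to $C^1$.
\end{proof}

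The next lemma shows that \textit{all} later waves follow the profile $\vartheta_i$ near $s_i$. It depends on the fact that $\rho_j^*(-\infty)=\pi\beta/B$ is not zero.

\begin{lemma} \label{before lemma}
For $1\leq j\leq m+1$:
\begin{enumerate}
\item \label{before tails} On $[0,s_j]$, $|\sin\theta_j|\leq C\br{d}^{-1}$ and $|\dot\theta_j|\leq C\br{d}^{-9/5}$.
\item \label{before history} In the history, $|\sin\theta_j|\leq S^{-4/5}$ and $|a_j(s)|\leq2|a_j(0)|\,a_0(s)/S$.
\item \label{before growth} If $j\leq m$, then $|\kappa_{j+1}|\geq D^{4/5}|\kappa_j|$ on $[s_-,s_j]$.
\item \label{before profile} For $1\leq i<j$, $\theta_j(s_i+\cdot)=\vartheta_i+o(1)$ in $C^1([-R,R])$, modulo $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal{E}_j=(1+|Q_j|)|\kappa_j|^{-2}$. We prove items \ref{before tails}--\ref{before growth} by induction on $j$, together with three further bounds. For $0\leq l<j$ these are
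\begin{align}
|b_j|&\leq2^{j-l}\ \text{ on }[s_l,s_{l+1}], & |b_j|&\leq2^jK^4\ \text{ on }[s_-,0], \label{ind b}\\
\mathcal{E}_j&\leq CD^{-(j-l-1)}\br{s_{l+1}-s}^{-9/5}\ \text{ on }[s_l,s_{l+1}], & \mathcal{E}_j&\leq CD^{-(j-1)}K^4L^{-2}\ \text{ on }[s_-,0], \label{ind E}
\end{align}
and, if $j\leq m$,
\begin{equation} \label{ind zeta}
|\sin\zeta_j|+|\dot\zeta_j|\leq C\mathcal{E}_j\quad\text{on }[s_-,s_j].
\end{equation}
Suppose that all of these hold for the indices below $j$.

On $[s_l,s_{l+1}]$ write $\theta_j=\theta_{l+1}+\sum_{l<i<j}\zeta_i$. Item \ref{before tails} follows from Lemma \ref{gap lemma} and from (\ref{ind E}), (\ref{ind zeta}) for $i<j$. The same decomposition in the history, starting from $\theta_1$, gives
$$\sup_{[s_-,0]}|\sin\theta_j|+\int_{s_-}^0|\dot\theta_j|\leq CL^{-1}+CSK^4L^{-2}\leq S^{-4/5}.$$
By (\ref{amplitude}) and (\ref{history bounds}), the oscillation of $\log|a_j/a_0|$ in the history is at most $CK^3S^{-4/5}=o(1)$. This proves item \ref{before history}.

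By item \ref{before tails} and (\ref{crude}), $\log|b_j|$ oscillates by at most $C\delta\leq\log2$ on each $[s_l,s_{l+1}]$ with $l<j$. Since $|b_j(s_j)|\leq1$, we get the first part of (\ref{ind b}). In the history, item \ref{before history}, (R3) and (\ref{history bounds}) give $|b_j|\leq18K^3|b_j(0)|$, which is the second part. Similarly $b_0\leq K^4$ there.

On $[s_l,s_{l+1}]$ we have $|Q_l|\leq C$, and hence $|Q_j|\leq C2^{j-l}$. Item \ref{before growth} for $l<i<j$ gives $|\kappa_j|\geq D^{4(j-l-1)/5}|\kappa_{l+1}|$. With Lemma \ref{gap lemma} this proves the first part of (\ref{ind E}). The second part follows in the same way from $|\kappa_1|\geq cL$.

Now let $j\leq m$. By (\ref{ind E}),
$$\int_{s_-}^{s_j-R}\frac{|\chi_j|}{|\kappa_j|^2}\,ds\leq CR^{-4/5}+o(1).$$
Since $|\rho_j^*(-\infty)|\geq\pi/11$, Lemma \ref{profile lemma} provides a constant $R_1$ such that $|\rho_j|\geq1/5$ on $[s_-,s_j-R_1]$. There $|\sin\zeta_j|\leq5|\kappa_j|^{-2}$. On $[s_j-R_1,s_j]$ we have $|\kappa_j|\leq C$. So $|\sin\zeta_j|\leq C|\kappa_j|^{-2}$ on all of $[s_-,s_j]$, which yields (\ref{ind zeta}). By (\ref{wronskian}) it also yields $|\kappa_{j+1}|\geq cD^{9/10}|\kappa_j|$, and hence item \ref{before growth}.

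The constants do not grow along the induction. Indeed (\ref{ind b}) and item \ref{before growth} contain no unspecified constant. The constant in (\ref{ind E}) comes only from these and from Lemmas \ref{after lemma} and \ref{gap lemma}, and it determines the others.

Finally, on $[s_i-R,s_i+R]$ the sum $\sum_{i<l<j}\mathcal{E}_l$ is at most $C/D$. Item \ref{before profile} therefore follows from (\ref{ind zeta}) and Lemma \ref{profile lemma}.
\end{proof}

\subsection{Choice of the Turning Times} \label{subs times}

So far the times $(s_j)$ have been arbitrary subject to (\ref{spacing}). Let $t_i=t_0+s_i/S$, let $p_0=0$, and let $p_i=(s_i+s_{i+1})/2$ for $1\leq i\leq m$. Define
$$P_i(r)=Oe_{\vartheta_i(r)}\otimes Oe_{\vartheta_i(r)}.$$

\begin{lemma} \label{gain lemma}
There is a constant $C_1$, independent of $R\geq1$, such that for $1\leq i<j\leq m+1$,
$$\log\left|\frac{a_j}{a_0}\right|(p_i)-\log\left|\frac{a_j}{a_0}\right|(p_{i-1})\geq\mathcal{I}_S(t_i;X_{t_0},P_i)-C_1R^{-3/10}\mu-o(\mu).$$
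\end{lemma}

\begin{proof}
Put $Y_s(\theta)=(Z_s-Z_{s_i})(\theta)-(Z_s-Z_{s_i})(0)$. By (\ref{amplitude}), the left hand side equals
$$\Big[Y_s(\theta_j(s))\Big]_{p_{i-1}}^{p_i}-\int_{p_{i-1}}^{p_i}\partial_\theta Y_s(\theta_j)\,\dot\theta_j\,ds.$$
On this interval $d(s)=|s-s_i|$. By (\ref{Z modulus}), $\norm{Y_s}_{C^2}\leq C\mu\br{d}^{1/2}$ and $|Y_s(\theta)|\leq C\mu\br{d}^{1/2}|\sin\theta|$. Item \ref{before tails} of Lemma \ref{before lemma} then bounds the boundary terms by $C\mu D^{-1/2}$, and the integral over $d\geq R$ by $C\mu R^{-3/10}$.

On $d\leq R$ we replace $\theta_j$ by $\vartheta_i$, using item \ref{before profile}, and we replace $\partial_\theta Y$ using (\ref{Z expansion}). Each replacement costs $o(\mu)$, and what remains is $\mathcal{I}_S(t_i;X_{t_0},P_i)$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Proposition \ref{main prop}:]
For $x\in\overline{\mathcal{O}}$, the function $\theta\mapsto(Oe_\theta\otimes Oe_\theta):\nabla\xi_1(x)$ is a non-zero multiple of a translate of $\cos2\theta$. As $\vartheta_i$ is not constant on $[0,1]$, we have $v(x,P_i)>0$. By compactness there is $c_1>0$ with $v(x,P_i)\geq64c_1^2$ for all $x\in\overline{\mathcal{O}}$, all rotations $O$ and both profiles. Fix $R$ with $C_1R^{-3/10}\leq c_1$.

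By (\ref{levy}), $\mu^{-1}\mathcal{I}_S(t;x,P_i)$ is Lipschitz in $(x,O)$, uniformly in $t$ and $S$. Choose a finite net of pairs $(x,O)$ which approximates this quantity to within $c_1$. Apply Lemma \ref{fast times} to each point of the net and to both profiles. This gives $S_1$ and an event of probability at least $1-\varepsilon$, contained in $\{C_W\leq C_0\}$, on which the following holds for $S\geq S_1$. For all $x\in\overline{\mathcal{O}}$, all $O$ and both profiles, every subinterval of $[S^{-1/2},1/2]$ of length $D/S$ contains a $t$ with $\mathcal{I}_S(t;x,P_i)\geq3c_1\mu$.

We may thus choose $s_1,\dots,s_{m+1}$ successively, subject to (\ref{spacing}), so that $\mathcal{I}_S(t_i;X_{t_0},P_i)\geq3c_1\mu$ for $i\leq m$. After increasing $S_1$, Lemma \ref{gain lemma} shows that $\log|a_j/a_0|$ increases by at least $c_1\mu$ across each $[p_{i-1},p_i]$ with $i<j$. By (\ref{crude}) and Lemmas \ref{after lemma} and \ref{before lemma}, it oscillates by at most $C\delta$ within each such interval, and also on $[p_{j-1},L]$. Together with (\ref{prescription}), this gives for $1\leq j\leq m+1$
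$$|a_j|\leq CS\ \text{ on }[0,L],\qquad |a_j(s_j)|\geq cS,\qquad |a_j(0)|\leq CSe^{-c_1(j-1)\mu}.$$
Item \ref{before history} of Lemma \ref{before lemma} and (R3) now yield
\begin{equation} \label{final amplitudes}
|a_j|\leq CSK\ \text{ on }[s_-,L],\qquad |a_j(s_-)|\leq\frac{CS}{G}e^{-c_1(j-1)\mu}.
\end{equation}
Also $a_0\leq CSK$ on $[s_-,L]$ and $a_0(s_-)\leq S/G$. In particular each layer has size at most $S^2/G$.

Let $(F',M')=(F^m,M^m)$. At $s=L$, (\ref{prescription}) and (\ref{after two}) give
$$\curl M'=\curl M+S\sum_{j\leq m}b_j|\Phi e_{\theta_j}|^2=O(K)+S\big(B_m+O(\delta+\Sigma_m)\big)>S/2.$$

It remains to check that the new jet is ready, with $S'=S^{200}$, $K'=S^2$ and $h'=S^{-10}$. We use the time $t_0'=t_0+s_{m+1}/S$ and the wave $m+1$. As $t_0'+h'\leq t_0+h$, condition (R1) follows from $|M'|\leq K+C(m+1)SK<K'$.

The gain $g'$ of wave $m+1$ equals $a_{m+1}/a_{m+1}(s_-)$. By (\ref{final amplitudes}) we have $g'_t\leq CKg'_{t_0'}$ for $t\leq t_0'$, and
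$$g'_{t_0'}\geq cGe^{c_1m\mu}\geq cGe^{c_1S^{1/10}}>S^{800}.$$
This is (R3).

For (R2), write $(F'_t)^{-T}(F'_{t_0'})^T=\Phi_tH_s\Phi_{t_0'}^{-1}$, where $H_s$ is the solution operator of $\dot\kappa=-Q_m\kappa$ from $s_{m+1}$ to $s$. At $s_{m+1}$, the vectors $\kappa_{m+1}$ and $\kappa_m/|\kappa_m(s_{m+1})|$ are orthonormal up to $o(1)$. Hence for $s\leq s_{m+1}$,
$$|H_s|\leq C|\kappa_{m+1}(s)|+C\frac{|\kappa_m(s)|}{|\kappa_m(s_{m+1})|}\leq C|\kappa_{m+1}(s)|.$$
Here we used item \ref{before growth} of Lemma \ref{before lemma} for $s\leq s_m$, and (\ref{after three}) with Lemma \ref{gap lemma} for $s\geq s_m$. Finally $|\Phi||\kappa_{m+1}|\leq3K|\Phi\kappa_{m+1}|=3K|k_{m+1}|$. This holds in the history by (\ref{history bounds}), and in the window because $\Phi=O+o(1)$. As $|k_{m+1}|=1+o(1)$ at $t_0'$, condition (R2) holds with the constant $CK<K'$.
\end{proof}

\section{Blow-Up for the Stochastic Euler Equation} \label{section blowup}

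We turn to Theorem \ref{main theorem}. Subsection \ref{subs wkb} shows that a short wave in the initial condition acts on jets by (\ref{layer}). Subsection \ref{subs realise} uses this to realise, with one deterministic perturbation, whichever layer the noise requires. The singular solution is constructed in Subsection \ref{subs construction}, uniqueness is proven in Subsection \ref{subs uniqueness}, and the blow-up is established in Subsection \ref{subs final}. The horizon is $T\leq1$. For a smooth local solution $(u,\tau)$ with particle flow $X$, we write
$$\Gamma_t=\norm{\nabla X_t}_{L^\infty}\exp\left(\int_0^t\norm{\nabla u_r}_{L^\infty}dr\right).$$

\subsection{Oscillatory Perturbations} \label{subs wkb}

Below, $o_{\Prob}(1)$ denotes a quantity whose supremum over $t\in[0,\tau]$ and $x\in\T$ tends to zero in probability as $N\rightarrow\infty$.

\begin{lemma} \label{wkb lemma}
Let $(u,\tau)$ be a smooth local solution with deterministic initial condition and $\tau\leq T$. Let $f,\phi_0\in C^\infty(\T;\R)$ satisfy $|f|\leq\alpha$, and $|\nabla\phi_0|=1$ on the support of $f$. Let $u^N$ be the maximal smooth solution with initial condition $u_0-N^{-2}\nabla^\perp(f\cos N\phi_0)$. Then the probability that $u^N$ exists on $[0,\tau]$ tends to one. Moreover, with an absolute constant $C_*$,
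\begin{gather}
\norm{u^N_t-u_t}_{L^\infty}=o_{\Prob}(1),\qquad \norm{u^N_t-u_t}_{\Bes}\leq C_*\alpha\Gamma_t+o_{\Prob}(1), \label{wkb norms}\\
J^{u^N}(x)=J^u(x)\oplus\big(\nabla\phi_0(x),\,f(x)\cos N\phi_0(x)\big)+o_{\Prob}(1). \label{wkb jets}
\end{gather}
Where $f(x)=0$, no layer is added.
\end{lemma}

\begin{proof}
\textit{Step 1: the approximate solution.} Put $\phi_t=\phi_0\circ X_t^{-1}$ and $k=\nabla\phi$. Define $a_t(X_t(x))=f(x)g_t$, where $g$ is the gain (\ref{wave}) of $\nabla\phi_0(x)$ along $J^u(x)$. Let $\psi=a/|k|^2$, extended by zero away from $X_t(\operatorname{supp}f)$. These are smooth semimartingale fields which do not depend on $N$. Set
$$v=-N^{-2}\nabla^\perp(\psi\cos N\phi)=N^{-1}\psi k^\perp\sin N\phi-N^{-2}\nabla^\perp\psi\cos N\phi.$$
Write $\LL_i=\LL_{\xi_i}$, and let $\mathcal{D}=d+\LL_u\,dt+\sum_i\LL_i\circ dW^i$ be the material differential. Then $\mathcal{D}\phi=0$.

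We have $\psi k^\perp=(a/|k|)\hat k^\perp$, and (\ref{wave}) says that $\mathcal{D}(a/|k|)=(a/|k|)\,\hat k\cdot(\nabla u)\hat k\,dt$. Moreover $\mathcal{D}\hat k^\perp$ is parallel to $k$, and $\nabla u$ is trace-free. So the $\hat k^\perp$ component of $\mathcal{D}(\psi k^\perp)+(\nabla u)\psi k^\perp dt$ vanishes, and
$$\mathcal{D}(\psi k^\perp)+(\nabla u)\psi k^\perp dt=k\Big(\pi_0\,dt+\sum_{i\geq1}\pi_i\circ dW^i\Big)$$
for smooth scalar fields $\pi_i$. Now $N^{-1}\pi_ik\sin N\phi$ differs from a gradient by $N^{-2}\nabla\pi_i\cos N\phi$. We conclude that
\begin{equation} \label{residual}
dv+\proj(\LL_uv+\LL_vu)\,dt+\sum_{i\geq1}\proj\LL_iv\circ dW^i=\proj q_0\,dt+\sum_{i\geq1}\proj q_i\circ dW^i,\qquad q_i=N^{-2}E_i\cos N\phi.
\end{equation}
The fields $E_i$ are smooth and independent of $N$. For $i\geq1$, $E_i$ is linear in $\xi_i$ and its derivatives, with coefficients depending smoothly on $k$, $\psi$ and their derivatives.

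Since $\mathcal{D}\phi=0$, the $dW^i$ coefficient of $q_i$ is $-\LL_iq_i+\tilde q_i$. Here $\tilde q_i=N^{-2}\tilde E_i\cos N\phi$, and $\tilde E_i$ is of the same form as $E_i$ but quadratic in $\xi_i$. Lastly $v\cdot k=O(N^{-2})$, and therefore $\LL_vv=O(N^{-2})$.

\textit{Step 2: the error.} Let $\tau_\Lambda\leq\tau$ be the first time at which one of
$$\norm{u}_{W^{6,2}},\quad \norm{\phi}_{W^{7,\infty}},\quad \norm{\psi}_{W^{7,\infty}},\quad \norm{E_0}_{L^\infty},\quad \sum_{i\geq1}\left(\norm{E_i}_{L^\infty}^2+\Vert\tilde E_i\Vert_{L^\infty}\right)$$
reaches $\Lambda$, with $\tau_\Lambda=\tau$ if none does. By (\ref{noise assumption}), $\Prob(\tau_\Lambda<\tau)\rightarrow0$ as $\Lambda\rightarrow\infty$. We may therefore fix $\Lambda$ and let constants depend on it.

Let $r=u+v-u^N$, so that $r_0=0$. Let $\sigma_N\leq\tau_\Lambda$ be the first time at which $\norm{r}_{W^{1,\infty}}$ reaches $1$. Up to $\sigma_N$ we have $\norm{u^N}_{W^{1,\infty}}\leq C$. By Proposition \ref{smooth prop}, $u^N$ exists up to this time and
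\begin{equation} \label{high norm}
\E\sup_{t\leq\sigma_N}\norm{r_t}_{W^{6,2}}^2\leq CN^{10}.
\end{equation}

Put $\mathcal{C}_i=[\proj,\LL_i]$. Converting (\ref{residual}) to It\^{o} form and combining it with (\ref{ito}) for $u$ and $u^N$, we find
\begin{align*}
dr={}&\Big[-\proj\big(\LL_{u^N}r+\LL_r(u+v)\big)+\sum_{i\geq1}\Big(\frac12(\proj\LL_i)^2r-\proj\LL_i\proj q_i\Big)+\mathcal{F}\Big]dt+\sum_{i\geq1}\big(-\proj\LL_ir+\proj q_i\big)dW^i,\\
\mathcal{F}={}&\proj q_0+\proj\LL_vv+\frac12\sum_{i\geq1}\proj\left(\tilde q_i-\mathcal{C}_iq_i\right).
\end{align*}
On $L^2_\sigma$ we have $\proj\LL_i=\LL_i+\mathcal{C}_i$, and so $(\proj\LL_i)^2=\LL_i^2+2\LL_i\mathcal{C}_i+[\mathcal{C}_i,\LL_i]+\mathcal{C}_i^2$. Also $(I-\proj)\LL_{u^N}r=(I-\proj)\LL_ru^N$, because the two fields have the same divergence and zero average. With $z_i=\proj q_i-\mathcal{C}_ir$, the equation therefore becomes
$$dr=\Big[-\LL_{u^N}r+\sum_{i\geq1}\Big(\frac12\LL_i^2r-\LL_iz_i\Big)+z_0\Big]dt+\sum_{i\geq1}(-\LL_ir+z_i)\,dW^i,$$
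where
$$z_0=(I-\proj)\LL_ru^N-\proj\LL_r(u+v)+\mathcal{F}+\sum_{i\geq1}\Big(\frac12\big([\mathcal{C}_i,\LL_i]+\mathcal{C}_i^2\big)r-\mathcal{C}_i\proj q_i\Big).$$
By Lemma \ref{commutator lemma}, up to $\sigma_N$ we have $\sum_{i\geq0}\norm{z_i}_{L^4}^2\leq C(\norm{r}_{L^4}^2+N^{-4})$.

Apply the It\^{o} Formula to $\Psi(r)=|r|^4$ and integrate over $\T$. The terms containing a derivative of $r$ or $z_i$ combine into $\LL_{u^N}\Psi(r)$, $\LL_i\Psi(r)$, $\LL_i^2\Psi(r)$ and $\LL_i(\Psi'(r)\cdot z_i)$, all of which integrate to zero. What remains is
$$d\norm{r}_{L^4}^4=\int_{\T}\Big(\Psi'(r)\cdot z_0+\frac12\sum_{i\geq1}\Psi''(r)(z_i,z_i)\Big)dx\,dt+\sum_{i\geq1}\int_{\T}\Psi'(r)\cdot z_i\,dx\,dW^i.$$
The H\"{o}lder, Burkholder-Davis-Gundy and Gr\"{o}nwall Inequalities give $\E\sup_{t\leq\sigma_N}\norm{r_t}_{L^4}^4\leq CN^{-8}$.

We combine this with (\ref{high norm}) and (\ref{interp two}). The suprema over $[0,\sigma_N]$ of $N^{1/11}\norm{r}_{\Bes}$ and $N^{15/11}\norm{r}_{L^\infty}$ are then bounded in probability. Hence $\Prob(\sigma_N<\tau_\Lambda)\rightarrow0$, and
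\begin{equation} \label{error small}
\norm{r}_{\Bes}+N\norm{r}_{L^\infty}=o_{\Prob}(1).
\end{equation}
By (\ref{wave}), $|a|/|k|\leq\alpha\exp(\int_0^t\norm{\nabla u}_{L^\infty})$ and $|k|\leq\norm{\nabla X_t}_{L^\infty}$ on the support of $a$. Up to lower order terms, $|v|\leq N^{-1}|a|/|k|$ and $|\nabla^2v|\leq CN|a||k|$. So (\ref{interp one}) gives $\norm{v_t}_{\Bes}\leq C_*\alpha\Gamma_t+o_{\Prob}(1)$, which proves (\ref{wkb norms}).

\textit{Step 3: the jets.} By (\ref{random ode}), the particle flow of $u^N$ is $X_t\circ Y_t$, where $Y$ is the flow of the field $V_t=(\nabla X_t)^{-1}(v-r)\circ X_t$. Using (\ref{sl2}) and (\ref{error small}),
\begin{align*}
NV&=(\psi\circ X)\sin(N\phi_0)\,\nabla^\perp\phi_0+o_{\Prob}(1),\\
\nabla V&=(\psi\circ X)\cos(N\phi_0)\,\nabla^\perp\phi_0\otimes\nabla\phi_0+o_{\Prob}(1).
\end{align*}
The first line gives $Y_t(x)=x+o_{\Prob}(1)$. Since $\nabla\phi_0\cdot\nabla^\perp\phi_0=0$, it also gives $N\phi_0(Y_t(x))=N\phi_0(x)+o_{\Prob}(1)$.

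Let $\kappa=\nabla\phi_0(x)$, and let $\gamma$ be as in (\ref{layer}) for the wave $(\kappa,f(x)\cos N\phi_0(x))$. The second line now reads $\nabla V_t(Y_t(x))=\frac{d\gamma}{dt}\kappa^\perp\otimes\kappa+o_{\Prob}(1)$. As $(\kappa^\perp\otimes\kappa)^2=0$, we obtain $\nabla Y_t(x)=I+\gamma_t\,\kappa^\perp\otimes\kappa+o_{\Prob}(1)$. Finally
$$\nabla u^N=\nabla u+a\cos(N\phi)\,\hat k^\perp\otimes\hat k+o_{\Prob}(1),$$
and evaluating at $X_t(Y_t(x))$ completes the proof of (\ref{wkb jets}).
\end{proof}

\subsection{Realising a Layer} \label{subs realise}

For an open set $\mathcal{U}$ of jets, let $\mathcal{U}^\alpha$ be the set of jets which can be brought into $\mathcal{U}$ by adding one layer of size at most $\alpha$. This set is again open. For a smooth local solution $(u,\tau)$ with $\tau\leq T$, define the event
$$\mathcal{H}(u,\mathcal{U})=\left\{\tau=T\text{ and }J^u(x)\in\mathcal{U}\text{ for some }x\in\T\right\}.$$
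It is measurable because $J^u$ is continuous in $x$.

\begin{proposition} \label{layer prop}
Let $(u,\tau)$ be a smooth local solution with deterministic initial condition and $\tau\leq T$. Let $\mathcal{U}$ be an open set of jets, and let $\alpha,\eta>0$. There is a smooth local solution $(u',\tau')$ with deterministic initial condition and $\tau'\leq\tau$, such that
\begin{equation} \label{layer probabilities}
\Prob(\tau'<\tau)\leq\eta,\qquad \Prob\big(\mathcal{H}(u,\mathcal{U}^\alpha)\setminus\mathcal{H}(u',\mathcal{U})\big)\leq\eta,
\end{equation}
and such that $\Prob-a.s.$, for all $t\leq\tau'$,
\begin{equation} \label{layer norms}
\norm{u'_t-u_t}_{L^\infty}\leq\eta,\qquad \norm{u'_t-u_t}_{\Bes}\leq C_*\alpha\Gamma_t+\eta.
\end{equation}
\end{proposition}

\begin{proof}
Fix a countable dense set of triples $(x,\kappa,a)$ with $|\kappa|=1$ and $|a|\leq\alpha$. Let $\mathcal{H}_p$ be the event that $\tau=T$ and that one of these triples has the following property: whenever $|x'-x|\leq1/p$, the open ball of radius $1/p$ about $J^u(x')\oplus(\kappa,a)$ lies in $\mathcal{U}$. By continuity, $\mathcal{H}_p$ increases to $\mathcal{H}(u,\mathcal{U}^\alpha)$. Fix $p$ so that the difference has probability at most $\eta/2$.

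Take smooth $2\pi$-periodic functions $f^\#$ and $\phi^\#$ with the following form on $[-\pi,\pi]^2$. The function $f^\#$ has values in $[0,1]$, is supported in $\{1\leq|y|\leq3\}$, and equals $1$ on $\{3/2\leq|y|\leq5/2\}$. Near its support, $\phi^\#(y)=|y|$. Put $f(x)=\alpha f^\#(nx)$ and $\phi_0(x)=\phi^\#(nx)/n$, where $n$ is so large that the periodicity cells have diameter below $1/p$.

Let $N\geq2\pi n$, and consider any triple $(x,\kappa,a)$. In the cell containing $x$, move along the ray in the direction $\kappa$ through the region where $f=\alpha$. There $\nabla\phi_0=\kappa$, and the phase $N\phi_0$ runs through a full period. So the cell contains a point $x'$ with
$$\nabla\phi_0(x')=\kappa,\qquad f(x')\cos N\phi_0(x')=a.$$

Let $u'=u^N$ be given by Lemma \ref{wkb lemma}. Let $\tau'$ be the first time at which equality holds in one of the bounds (\ref{layer norms}), or $\tau$ if this comes first. By Proposition \ref{smooth prop}, $u'$ is smooth on $[0,\tau']$. For large $N$ both bounds are strict at time zero, so $\tau'>0$. By (\ref{wkb norms}), $\Prob(\tau'<\tau)\rightarrow0$. By (\ref{wkb jets}) at the point $x'$, also $\Prob(\mathcal{H}_p\setminus\mathcal{H}(u',\mathcal{U}))\rightarrow0$. It remains to take $N$ large.
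\end{proof}

\subsection{Construction of the Solution} \label{subs construction}

We may assume that $\varepsilon<1$, and we are free to decrease $T$. Let $x_0$ be the centre of $\mathcal{O}$. Choose $T\leq1$ so small that $\varphi_t(x_0)\in\mathcal{O}$ for all $t\leq T$, with probability at least $1-\varepsilon/4$. Take $S_1$ and the event $\Omega_0$ from Proposition \ref{main prop}, applied with $\varepsilon/4$, and increase $S_1\geq2$ so that $S_1^{-1/20}<T/2$. Set
$$S_{n+1}=S_n^{200},\qquad G_1=\frac12,\qquad G_n=S_n^4\quad(n\geq2).$$
Let $\mathcal{U}_n$ be the open set of jets which are $S_n$-ready with gain $G_n$ and, if $n\geq2$, satisfy $\sup_{t\leq T/2}|\curl M_t|>S_{n-1}/2$.

We start from $u^0=0$ and $\tau_0=T$. Taking $t_0=0$ in Definition \ref{def ready}, we see that $\Prob(\mathcal{H}(u^0,\mathcal{U}_1))\geq1-\varepsilon/4$. We obtain $(u^{l+1},\tau_{l+1})$ from $(u^l,\tau_l)$ by Proposition \ref{layer prop}, with parameters $\alpha_l$ and $\eta_l$ chosen as follows.

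The steps are grouped into consecutive stages. Stage $n$ has $\lfloor S_n^{3/5}\rfloor+1$ steps, each with $\alpha_l=S_n^2/G_n$. The open set used at a step is $\mathcal{U}_{n+1}$, with the operation $\mathcal{U}\mapsto\mathcal{U}^{\alpha_l}$ applied once for every later step of the same stage. Observe that
\begin{equation} \label{summable}
\sum_l\alpha_l\leq 4S_1^3+2\sum_{n\geq2}S_n^{-1}<\infty.
\end{equation}
Once $u^l$ is known, choose $\Lambda_l\geq\max(1,\Lambda_{l-1})$ such that
$$\Prob\Big(\sup_{t\leq\tau_l}\big(\Vert\nabla u^l_t\Vert_{L^\infty}+\Vert\nabla^2u^l_t\Vert_{L^\infty}\big)>\Lambda_l\Big)\leq2^{-l},$$
and put $\eta_l=2^{-l-2}\varepsilon e^{-\Lambda_l}$.

By (\ref{layer norms}), $|u^l|\leq1$ on $[0,\tau_l]$, so Proposition \ref{main prop} applies to the jets of $u^l$. Suppose that $u^l$ opens stage $n$. On $\Omega_0\cap\mathcal{H}(u^l,\mathcal{U}_n)$, one of its jets can be brought into $\mathcal{U}_{n+1}$ by exactly the number and size of layers in that stage. Applying (\ref{layer probabilities}) at every step, and using $\sum_l\eta_l\leq\varepsilon/2$, we find an event $\Omega_1$ with $\Prob(\Omega_1)\geq1-\varepsilon$ on which
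\begin{equation} \label{good event}
\tau_l=T\ \text{ for all }l,\qquad \sup_l\sup_{t\leq T/2}\Vert\curl u^l_t\Vert_{L^\infty}=\infty.
\end{equation}

By (\ref{layer norms}) at time zero and (\ref{summable}), the initial conditions $u^l_0$ converge in $\Bes$ to a deterministic $u_0\in L^2_\sigma$. By (\ref{layer probabilities}) and the Borel-Cantelli Lemma, the sequence $(\tau_l)$ is $\Prob-a.s.$ eventually constant. So $\tau=\inf_l\tau_l$ is a positive stopping time. On $[0,\tau]$ the $u^l$ converge uniformly to an adapted process $u$, with
\begin{equation} \label{fast convergence}
\Vert u_t-u^l_t\Vert_{L^\infty}\leq2^{-l}e^{-\Lambda_l}.
\end{equation}
This convergence allows us to pass to the limit in (\ref{ito}) against smooth test functions. The $W^{1,2}$ bound of Proposition \ref{smooth prop} and Fatou's Lemma give $u\in L^\infty([0,\tau];W^{1,2})$ $\Prob-a.s.$. Thus $(u,\tau)$ is a local solution.

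By the Borel-Cantelli Lemma, there is a $\Prob-a.s.$ finite $l_0$ such that the first and second derivatives of $u^l$ are bounded by $\Lambda_l$ for all $l\geq l_0$. Mollify at the scale $1/\Lambda_l$. This changes $\nabla u^l$ by at most an absolute constant, and by (\ref{fast convergence}) the mollified gradients of $u$ and $u^l$ differ by at most $C\Lambda_le^{-\Lambda_l}$. Hence for $l\geq l_0$ and $t\leq\tau$,
\begin{equation} \label{comparison}
\Vert\nabla u^l_t\Vert_{L^\infty}\leq\norm{\nabla u_t}_{L^\infty}+C,\qquad \Vert\curl u^l_t\Vert_{L^\infty}\leq\norm{\curl u_t}_{L^\infty}+C.
\end{equation}

\subsection{Uniqueness} \label{subs uniqueness}

\begin{lemma} \label{unique lemma}
Any local solution $(w,\sigma)$ with initial condition $u_0$ agrees with $u$ on $[0,\tau\wedge\sigma]$, $\Prob-a.s.$.
\end{lemma}

\begin{proof}
In two dimensions, Definition \ref{def solution} implies that $w\in L^4([0,\sigma];L^4)$. The drift of $z=w-u^l$ is then square integrable in time with values in the dual of $W^{1,2}\cap L^2_\sigma$. After localisation we may apply the It\^{o} Formula for $\norm{z}_{L^2}^2$, see \cite[Theorem 4.2.5]{PR}.

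As $\proj\LL_{\xi_i}$ is skew-symmetric on $L^2_\sigma$, the martingale vanishes and the corrector cancels the quadratic variation. The nonlinear term contributes $-2\int_{\T}z\cdot(\nabla u^l)z\,dx$. For $l\geq l_0$ and $t\leq\tau\wedge\sigma$, Gr\"{o}nwall's Inequality and (\ref{fast convergence}) at time zero give
$$\Vert w_t-u^l_t\Vert_{L^2}\leq e^{\Lambda_l}\Vert u_0-u^l_0\Vert_{L^2}\leq C2^{-l}.$$
Let $l\rightarrow\infty$.
\end{proof}

\subsection{Final Steps of Theorem \ref{main theorem}} \label{subs final}

Item \ref{item unique} is Lemma \ref{unique lemma}. Item \ref{item smooth} holds for the subsequence of $(u^l)$ at the ends of the stages, because on $\Omega_1$ the solution ending stage $n$ has a jet in $\mathcal{U}_{n+1}$. For the other two items we define, for $t\leq\tau$,
$$\mathcal{V}_l(t)=\int_0^t\max_{l'\leq l}\Vert\nabla u^{l'}_r\Vert_{L^\infty}dr,\qquad \mathcal{V}=\sup_l\mathcal{V}_l,\qquad \Theta=\tau\wedge\inf\{t:\mathcal{V}(t)=\infty\}.$$
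As $\mathcal{V}$ is adapted and non-decreasing, $\Theta$ is a stopping time. By (\ref{layer norms}) and (\ref{flow bound}),
\begin{equation} \label{series}
\Vert u^{l+1}_t-u^l_t\Vert_{\Bes}\leq C_*C_W\,\alpha_l\,e^{(1+C_W)\mathcal{V}_l(t)}+\eta_l.
\end{equation}
Summing, and using (\ref{summable}), we obtain $\frac{d}{dt}\mathcal{V}_l\leq Ce^{C\mathcal{V}_l}$ with a finite random $C$ that does not depend on $l$. So if $\mathcal{V}(t)\leq V_*$, then $\mathcal{V}\leq V_*+1$ on $[t,t+C^{-1}e^{-C(V_*+1)}]\cap[0,\tau]$. It follows that $\Theta>0$. It also follows that, whenever $\Theta<\tau$, $\mathcal{V}(t)\rightarrow\infty$ as $t\uparrow\Theta$.

On every compact subinterval of $[0,\Theta)$, the bound (\ref{series}) shows that $u^l\rightarrow u$ uniformly in $\Bes$. This proves item \ref{item regular}.

On $\Omega_1$ we have $\tau=T$, and (\ref{good event}) with (\ref{comparison}) gives $\sup_{t\leq T/2}\norm{\curl u_t}_{L^\infty}=\infty$. Item \ref{item regular} then forces $\Theta\leq T/2<\tau$, so $\mathcal{V}(t)\rightarrow\infty$ as $t\uparrow\Theta$. The finitely many solutions $u^l$ with $l<l_0$ are smooth on $[0,T]$. Hence (\ref{comparison}) bounds $\mathcal{V}(t)$ by $\int_0^t\norm{\nabla u_r}_{L^\infty}dr$ plus a finite random constant. Therefore $\int_0^\Theta\norm{u_t}_{W^{1,\infty}}dt=\infty$ on $\Omega_1$. This proves item \ref{item blowup}, and with it Theorem \ref{main theorem}. \qed

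\appendix
\section{Appendix} \label{appendix}

Here we record the known results used above, under the assumption (\ref{noise assumption}).

\begin{proposition} \label{smooth prop}
Let $u_0\in L^2_\sigma$ be smooth and deterministic. There is a unique maximal solution $(u,\Theta_0)$ of (\ref{ito}) with $0<\Theta_0\leq2$. It belongs to $C([0,\Theta_0);W^{n,2})$ for every $n$ and also solves (\ref{strat}). On the event $\Theta_0<2$ it satisfies $\int_0^{\Theta_0}\norm{u_t}_{W^{1,\infty}}dt=\infty$.

If $\sigma<\Theta_0$ is a stopping time with $\norm{u}_{W^{1,\infty}}\leq\Lambda$ on $[0,\sigma]$, then for $n\geq3$
$$\E\sup_{t\leq\sigma}\norm{u_t}_{W^{n,2}}^2\leq C(n,\Lambda,(\xi_i))\norm{u_0}_{W^{n,2}}^2.$$
For $n=1$ this holds for every stopping time $\sigma<\Theta_0$, with a constant depending only on $(\xi_i)$.
\end{proposition}

\begin{proof}
The first part is \cite[Theorem 1.5]{Goodair}, with $W^i$ replaced by $-W^i$. We apply it on $\mathbb{T}^3$ to fields which are independent of $x_3$ and have zero third component. Uniqueness preserves this symmetry, and the blow-up criterion makes the maximal time independent of $n$.

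By \cite[Proposition 1.1]{Goodair}, for smooth $f\in L^2_\sigma$,
\begin{align*}
\left\langle(\proj\LL_{\xi_i})^2f,f\right\rangle_{W^{n,2}}+\norm{\proj\LL_{\xi_i}f}_{W^{n,2}}^2&\leq C\norm{\xi_i}_{W^{n+2,\infty}}^2\norm{f}_{W^{n,2}}^2,\\
\left|\left\langle\proj\LL_{\xi_i}f,f\right\rangle_{W^{n,2}}\right|&\leq C\norm{\xi_i}_{W^{n,\infty}}\norm{f}_{W^{n,2}}^2.
\end{align*}
The nonlinear term satisfies $|\langle\proj\LL_ff,f\rangle_{W^{n,2}}|\leq C\norm{f}_{W^{1,\infty}}\norm{f}_{W^{n,2}}^2$, and it vanishes for $n=1$ in two dimensions. The moment bounds follow from the It\^{o} Formula with the Burkholder-Davis-Gundy and Gr\"{o}nwall Inequalities, as in \cite[Subsection 3.1]{Goodair}.
\end{proof}

\begin{proposition} \label{flow prop}
The flow $\varphi$ consists $\Prob-a.s.$ of smooth volume preserving diffeomorphisms, and $t\mapsto\varphi_t$ is $\frac13$-H\"{o}lder on $[0,1]$ with values in every $C^n$. For $p<\infty$, $n\geq0$ and $0\leq t'<t\leq1$,
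\begin{equation} \label{flow moments}
\sup_{x\in\T}\E\left|\nabla^n\left(\varphi_t\circ\varphi_{t'}^{-1}-\mathrm{id}\right)(x)\right|^p\leq C_{n,p}(t-t')^{p/2}.
\end{equation}
Moreover (\ref{levy}) holds with a $\Prob-a.s.$ finite constant.
\end{proposition}

\begin{proof}
For the flow see \cite[Chapter 4]{Kunita}. The process $A$ is a Brownian Motion in the Hilbert Space $W^{3,2}\subset W^{1,\infty}$. Its L\'{e}vy modulus (\ref{levy}) follows from Fernique's Theorem and the Garsia-Rodemich-Rumsey Inequality, see \cite[Appendix A]{FrizVictoir}.
\end{proof}

\begin{lemma} \label{commutator lemma}
There is $n\in\mathbb{N}$ such that, for every smooth vector field $\xi$, the operators $\proj$, $[\proj,\LL_\xi]$ and $[[\proj,\LL_\xi],\LL_\xi]$ are bounded on $L^4$. Their norms are at most $C$, $C\norm{\xi}_{W^{n,\infty}}$ and $C\norm{\xi}_{W^{n,\infty}}^2$ respectively.
\end{lemma}

\begin{proof}
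The Leray Projector is a pseudo-differential operator of order zero, and $\LL_\xi$ is a scalar operator of order one. Both commutators therefore have order zero, with symbol bounds involving finitely many derivatives of $\xi$. Such operators are bounded on $L^4$, see \cite[Chapter 0]{Taylor}.
\end{proof}

\end{document}
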